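# Flavor and spin sum rules and antiquark flavor breaking to all orders at large $n_f$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The Gottfried sum and the nonsinglet part of the tensor sum $\int b_1dx$ depend on the scale through a single function, the flavor-diagonal quark-to-antiquark splitting function. The same function generates $\bar u-\bar d$ from valence quarks. It is known through four loops. We calculate its leading term in the number of flavors, $\alpha_s^{\,n}n_f^{\,n-2}$, for every loop order $n$ and every momentum fraction. The result reproduces the published two-, three- and four-loop terms and is new from five loops on. We obtain the corresponding all-order evolution of the sum rules and give its five-loop coefficient in zeta values.

## 1. Introduction

Kumano's 1993 talks¹ concern parton-model sum rules for spin and flavor, and SU(2) breaking in the antiquark sea. Only their title page was available to us, so we take the sum rules from the published literature.²⁻⁴ They are the Gottfried sum and the Close–Kumano sum for a spin-one hadron:

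$$S_G=\frac13+\frac23\int_0^1dx\,(\bar u-\bar d),\qquad \int_0^1dx\,b_1=\sum_ie_i^2\int_0^1dx\,\delta_T\bar q_i .\tag{1}$$

Here $\delta_Tq=q^0-(q^{+1}+q^{-1})/2$ is the tensor-polarized distribution.

In QCD these integrals are not conserved. The evolution of $S_G$ begins at two loops.⁵ Broadhurst, Kataev and Maxwell⁶ obtained its three-loop term from the splitting functions of Moch, Vermaseren and Vogt.⁷ At four loops, the $n_f^2$ terms were found by Davies *et al.*,⁸ and the complete nonsinglet functions by Gehrmann *et al.*⁹ At five loops, low moments and some partial predictions are available.¹⁰

Gracey summed the nonsinglet terms $\alpha_s^nn_f^{n-1}$ to all orders.¹¹ These do not change Eq. (1), because they generate no antiquark flavor asymmetry. That effect first appears at order $1/n_f^2$ with $\alpha_sn_f$ fixed. At this order, all-loop results exist for the quark mass and for currents without derivatives.¹² We know of none for the quark-to-antiquark splitting function.

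We state the result in Sec. 2 and derive it in Sec. 3. The sum rules are evaluated in Sec. 4. In Sec. 5 we compare with fixed-order calculations.

## 2. Sum rules and their scale dependence

We use massless QCD in the $\overline{\rm MS}$ scheme, with $a=\alpha_s/4\pi$ and $\mathcal C=C_F(C_F-C_A/2)$. Flavor differences of $q\pm\bar q$ evolve with $P^\pm=P^v_{qq}\pm P^v_{q\bar q}$, so that

$$\frac{d(\bar u-\bar d)}{d\ln\mu^2}=P^+\otimes(\bar u-\bar d)+P^v_{q\bar q}\otimes(u_v-d_v).\tag{2}$$

Quark-number conservation gives $\int P^-dx=0$. Therefore any convergent sum $S=\sum_i\lambda_i\int(q_i+\bar q_i)dx$ with $\sum_i\lambda_i=0$ satisfies

$$\frac{dS}{d\ln\mu^2}=P_G\,S,\qquad P_G=2\int_0^1dx\,P^v_{q\bar q}(x).\tag{3}$$

This applies to $S_G$. Since $\delta_Tq$ is a matrix element of the same operator as $q$, it also applies to the nonsinglet part of the $b_1$ sum, obtained by subtracting from $e_i^2$ its flavor average.

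Let $\nu=1-\epsilon$ and $Y=y(1-x-y)$, and define

$$M=\int_0^{1-x}\!dy\,Y^{-\epsilon},\qquad U=\int_0^{1-x}\!\frac{dy\,Y^{-\epsilon}}{x+Y},\qquad V=\int_0^{1-x}\!\frac{dy}{x+Y}\int_0^Y\!\frac{ds\,s^{-\epsilon}}{x+s}.\tag{4}$$

Our main result is that, at fixed $an_f$,

$$\boxed{P^v_{q\bar q}(x)=4\,\mathcal C\,a^2\,\mathcal N(\epsilon)^2K(x,\epsilon)\Big|_{\epsilon=2n_fa/3}+O(n_f^{-3})}\tag{5}$$

where

$$\mathcal N=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)^2},\tag{6}$$

$$K=\big[\nu^2(1+x)^2-2x\big]V-\frac\nu2(2-5\epsilon+\epsilon^2)(1+x)^2U+\nu(4-11\epsilon+2\epsilon^2)M.\tag{7}$$

The Taylor coefficient of $\epsilon^{n-2}$ gives the exact $n_f^{n-2}$ term at $n$ loops. No higher power of $n_f$ occurs.

## 3. Antiquark flavor breaking at large $n_f$

### *3.1. Contributing diagrams*

We calculate the ultraviolet counterterm of the distribution $\bar u-\bar d$ in a $u$ quark of momentum $p$. We use light-cone gauge in $4-2\epsilon$ dimensions. Until the end of Sec. 3.3, $\epsilon$ is independent of $a$.

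Diagrams with the operator on a closed quark loop cancel between $\bar u$ and $\bar d$. In the others, the open quark line must cross the final-state cut, pass through the antiquark operator, and cross the cut again. It thus has at least four segments.

In each amplitude the operator must be connected to the incoming quark. Otherwise it would create from the vacuum a state of negative plus momentum $-xp^+$. Each segment therefore carries at least one gluon vertex.

Suppose a diagram has $e$ vertices on the open line, closed quark loops with $k_i\ge2$ legs, and $v_3$ three-gluon and $v_4$ four-gluon vertices. At fixed $an_f$ it is of order $n_f^{-\omega}$, where

$$2\omega=e+\sum_i(k_i-2)+v_3+2v_4\ \ge\ 4 .$$

Equality leaves just two gluon lines dressed with quark bubbles. Connectedness puts one in the amplitude and one in its conjugate, and neither can be cut.

The leading term is therefore the identical-quark interference in $u(p)\to\bar u^*+u(k_2)+u(k_3)$. Its two dressed gluons are spacelike, with virtualities $-t_i=(p-k_i)^2$.

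The bubble is transverse, so the dressing multiplies the light-cone propagator by a scalar. With bare coupling $a_0$, the factor $a_0t^{-\epsilon}$ associated with each gluon becomes

$$A(t)=\frac{a_0t^{-\epsilon}}{1+\beta G\,a_0t^{-\epsilon}/\epsilon},\qquad \beta=\frac{2n_f}3,\qquad G=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}.\tag{8}$$

### *3.2. Interference term*

The undressed squared amplitude is $(2g^2/s_{123})^2\,\mathcal C\,[F+(2\leftrightarrow3)]$. The function $F$ is known exactly in $\epsilon$ from Campbell and Glover and from Catani and Grazzini, whose Eq. (31) reads¹³

$$\begin{aligned}F={}&\nu\Big(\frac{2s_{23}}{s_{12}}-\epsilon\Big)+\frac{s_{123}}{s_{12}}\Big[\frac{1+z_1^2}{1-z_2}-\frac{2\nu z_2}{1-z_3}-\epsilon\Big(\frac{(1-z_3)^2}{1-z_2}+1+z_1\Big)-\epsilon^2(1-z_3)\Big]\\&-\frac{s_{123}^2}{s_{12}s_{13}}\frac{z_1}2\Big[\frac{1+z_1^2}{(1-z_2)(1-z_3)}-\epsilon\Big(1+2\frac{1-z_2}{1-z_3}\Big)-\epsilon^2\Big].\end{aligned}\tag{9}$$

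The parton distribution follows by crossing parton 1 to the initial state, including a flux factor $x$, and integrating over the emitted quarks.¹⁴

Let $y_2$ and $y_3$ be their momentum fractions, with $y_2+y_3=1-x$. Put

$$w_i=1-y_i,\qquad Y=y_2y_3,\qquad W=w_2w_3=x+Y,\qquad \xi=Y/W<1.$$

Crossing sets $z_1=1/x$, $z_i=-y_i/x$, $s_{1i}=-t_i$ and $s_{123}=-T$. Here $t_i=k_{i\perp}^2/y_i$ and

$$T=t_2+t_3-s_{23}=w_3t_2+w_2t_3+2\sqrt{Yt_2t_3}\cos\theta ,$$

with $\theta$ the angle between the transverse momenta.

Now write $t_{2,3}=te^{\pm\sigma}$, $\sigma=\chi+\frac12\ln(w_2/w_3)$ and $c=\sqrt\xi\cos\theta$. Then $T=2t\sqrt W(\cosh\chi+c)$. Substitution in Eq. (9) gives

$$\begin{aligned}J&\equiv\frac{x\,t_2t_3}{T^2}\,[F+(2\leftrightarrow3)]\\&=-\frac{E\,c}{\cosh\chi+c}+\frac{x\nu}{2(\cosh\chi+c)^2}\Big[\frac{1+2ce^{-\chi}}{w_2^2}+\frac{1+2ce^{\chi}}{w_3^2}-\frac{2+\epsilon}W\Big],\end{aligned}\tag{10}$$

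where $E=[1+x^2-\epsilon(1+x)^2]/W+\epsilon\nu$.

The phase space of each quark, multiplied by $2g^2$, is $2a_0e^{\gamma_E\epsilon}(y_it_i)^{-\epsilon}dy_i\,dt_i/\Gamma(1-\epsilon)$. Including the factor $1/2$ for identical quarks, the bare distribution is

$$f_0=\frac{4\,\mathcal C\,e^{2\gamma_E\epsilon}}{\Gamma(1-\epsilon)^2}\int\frac{dt}t\int_0^{1-x}\!dy_2\,Y^{-\epsilon}\int_{-\infty}^\infty\!d\chi\,\langle J\rangle\,A(te^\sigma)A(te^{-\sigma}).\tag{11}$$

The brackets denote the angular average in $2-2\epsilon$ dimensions.

For $0<x<1$, $J$ is bounded and falls as $e^{-|\chi|}$. Hence the $y_2$ and $\chi$ integrals converge near $\epsilon=0$ at each order in the coupling. Once the coupling is renormalized, only the overall $t$ integral diverges. We may cut it off in the infrared without changing the counterterm.

### *3.3. Renormalization*

The relation between anomalous dimensions and the fixed point in $4-2\epsilon$ dimensions is the basis of the large-$n_f$ method.¹¹˒¹² Here it can be derived directly.

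At leading order in $1/n_f$, the renormalized coupling obeys

$$\frac1{a(\mu^2)}=\frac{\mu^{2\epsilon}}{a_0}+\frac\beta\epsilon,\qquad \frac{da}{d\ln\mu^2}=-a(\epsilon-\beta a).$$

Thus $A(t)=a(\mu^2)/G$ at $\mu^2=tG^{-1/\epsilon}$. Also,

$$a_\sigma\equiv a(\mu^2e^\sigma)=\frac{a\,e^{-\epsilon\sigma}}{1-\beta a(1-e^{-\epsilon\sigma})/\epsilon}.\tag{12}$$

With the cutoff $\mu^2>\mu_0^2$, Eq. (11) becomes

$$f_0=\int_0^{a(\mu_0^2)}\frac{da\;R(a,\epsilon)}{a(\epsilon-\beta a)},\qquad R=4\,\mathcal C\,\mathcal N^2\int dy_2\,Y^{-\epsilon}\int d\chi\,\langle J\rangle\,a_\sigma a_{-\sigma}.\tag{13}$$

Here $\mathcal N=e^{\gamma_E\epsilon}/[G\,\Gamma(1-\epsilon)]$, which is Eq. (6).

By the convergence just shown, $R$ is a power series in $a$ and $\epsilon$ without poles. We can therefore write

$$R(a,\epsilon)=R(a,\beta a)+(\epsilon-\beta a)R_1(a,\epsilon),$$

where $R_1=O(a^2)$ is another such series. The second term gives a finite contribution to $f_0$. The first, expanded in $a$, gives only poles in $\epsilon$, and so it is the $\overline{\rm MS}$ counterterm. Products with other operator counterterms are $O(n_f^{-3})$, because the quark-to-antiquark entry is already $O(n_f^{-2})$.

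Differentiating the counterterm with respect to the scale gives $P^v_{q\bar q}=R(a,\beta a)$. At $\epsilon=\beta a$, Eq. (12) reduces to $a_\sigma=a$. This establishes Eq. (5) with

$$K=\int dy_2\,Y^{-\epsilon}\int d\chi\,\langle J\rangle .\tag{14}$$

### *3.4. Integration*

The basic integral is

$$j(c)=\int_{-\infty}^\infty\frac{d\chi}{\cosh\chi+c}=\frac{2\arccos c}{\sqrt{1-c^2}},\qquad (1-c^2)j'-cj=-2 .$$

Its odd part is $-2\sum_{n\ge0}c^{2n+1}n!/(3/2)_n$, and $\langle\cos^{2n}\theta\rangle=(1/2)_n/(\nu)_n$. Define

$$c_n=\frac{n!}{(\nu)_n}=\prod_{l=1}^n\Big(1-\frac\epsilon l\Big)^{-1},\qquad L=\sum_{n\ge1}\frac{c_n}n\xi^n,\qquad H=\sum_{n\ge0}c_n\xi^n.$$

Averaging term by term, we find

$$\langle-cj\rangle=L,\qquad\Big\langle\int\frac{d\chi}{(\cosh\chi+c)^2}\Big\rangle=2H,\qquad\Big\langle\int\frac{d\chi\,(1+2ce^{\pm\chi})}{(\cosh\chi+c)^2}\Big\rangle=4-2H.$$

The recurrence $(n-\epsilon)c_n=nc_{n-1}$ implies $(1-\xi)H=1+\epsilon L$. Together with $H=1+\xi L'$ and $1-\xi=x/W$, it gives

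$$\Lambda\equiv Y^{-\epsilon}L=\int_0^Y\frac{ds\,s^{-\epsilon}}{x+s}.$$

We eliminate $H$ and use $w_2^{-2}+w_3^{-2}=(1+x)^2/W^2-2/W$. Equation (14) becomes

$$K=\int dy_2\Big\{\Big[\frac{\nu^2(1+x)^2-2x}W+\epsilon\nu^2\Big]\Lambda+\nu Y^{-\epsilon}\Big[\frac{2x}{w_2^2}+\frac{2x}{w_3^2}-\frac{(1+x)^2}W-\epsilon\Big]\Big\}.\tag{15}$$

Let $r=y_2-y_3$, so that $r^2=(1+x)^2-4W$ and $dY/dr=-r/2$. Both $r\Lambda$ and $rY^\nu/W$ vanish at the end points. Integrating their $r$ derivatives gives

$$\int dy_2\,\Lambda=\tfrac12(1+x)^2U-2M,$$

$$\int dy_2\,Y^{-\epsilon}\Big(\frac{2x}{w_2^2}+\frac{2x}{w_3^2}\Big)=4(1-2\epsilon)M+2\epsilon(1+x)^2U.$$

Inserting these in Eq. (15) yields Eq. (7).

Equation (15) also shows that $K\simeq-\epsilon\nu B(\nu,\nu)(1-x)^{1-2\epsilon}$ as $x\to1$, where $B$ is Euler's beta function. This leading power of the source term in Eq. (2) is absent at two loops.

## 4. Gottfried and tensor sums

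### *4.1. Moments*

Write $f_N=\int_0^1x^{N-1}f\,dx$, $\tilde U=(1+x)U$ and $\tilde V=(1+x)V$. Since $(1+x)/W=1/w_2+1/w_3$, the moments of $M$ and $\tilde U$ are products of beta functions:

$$M_N=\frac{\Gamma(\nu)^2\,\Gamma(N)}{\Gamma(N+2-2\epsilon)},\qquad \tilde U_N=\frac{2(N+1-2\epsilon)}{N-\epsilon}M_N.\tag{16}$$

For $\tilde V$, put $x=e^{-2\ell}$ and $w_2=\sqrt x\,e^\phi$. Then $x^\epsilon\tilde V=2\int_{-\ell}^\ell d\phi\,x^\epsilon\Lambda$. The integrand depends only on $Y/x=2e^\phi(\cosh\ell-\cosh\phi)$ and vanishes at the limits. Differentiation with respect to $\ell$ gives

$$(x\partial_x+\epsilon)\tilde V=-(1-x)U,\qquad\text{so}\qquad\tilde V_N=\frac{U_N-U_{N+1}}{N-\epsilon}.\tag{17}$$

Moments tend to zero at large $N$, and therefore

$$U_N=\sum_{k\ge N}(-1)^{k-N}\tilde U_k,\qquad V_N=\sum_{k\ge N}(-1)^{k-N}\tilde V_k.\tag{18}$$

With $h=1/[(N-\epsilon)(N+1-\epsilon)]$, the moments of Eq. (7) reduce to

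$$K_N=-2V_{N+1}-2\nu^2h\,U_{N+1}+\nu M_N\big[-\epsilon+\nu(4+\epsilon\nu)h+2\nu^2h^2\big].\tag{19}$$

The integrands in Eq. (4) are positive for real $\epsilon$, and Eqs. (16) and (17) show that their first moments are finite for $\epsilon<1$. Thus $K_N$ is analytic in $\mathrm{Re}\,\epsilon<1$ for $N\ge1$. The leading-$n_f$ series for these moments converges at least for $n_f\alpha_s<6\pi$.

### *4.2. First moment*

To find $U_1$ and $V_1$, take $\epsilon<0$ and set

$$b=\frac{\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)},\qquad\varphi_n(y)=\frac{y^{n-\epsilon}}{(1-y)^{n+1}},\qquad I_n=\int_{y_2+y_3<1}\!dy_2\,dy_3\,\varphi_n(y_2)\varphi_n(y_3).$$

Then $U_1=I_0$ and $V_1=\sum_{n\ge1}c_nI_n/n$.

The combination $n\varphi_n+(n-\epsilon)\varphi_{n-1}$ is the derivative of $y^{n-\epsilon}(1-y)^{-n}$. We evaluate it at $y_3$, multiply by $n\varphi_n-(n-\epsilon)\varphi_{n-1}$ at $y_2$, and integrate. The cross terms cancel by symmetry, leaving

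$$n^2I_n-(n-\epsilon)^2I_{n-1}=\epsilon B(1-\epsilon,-\epsilon)=-b.$$

Since $c_n\le1$ and $I_n\to0$, the solution is $c_n^2I_n=b\sum_{m>n}c_m^2/m^2$. Hence $U_1=bX$ and $V_1=bZ$, with

$$X=\sum_{m\ge1}\frac{c_m^2}{m^2},\qquad Z=\sum_{m>n\ge1}\frac{c_m^2}{m^2\,n\,c_n}.\tag{20}$$

These identities extend analytically to $\mathrm{Re}\,\epsilon<1/2$, where the series converge.

We now use $U_2=\tilde U_1-U_1$ and $V_2=\tilde V_1-V_1$ in Eq. (19). The sum rules evolve with

$$\boxed{P_G=8\,\mathcal C\,a^2\mathcal N^2\,b\,\big(2Z+\kappa X+\rho\big)\Big|_{\epsilon=2n_fa/3}+O(n_f^{-3})}\tag{21}$$

where

$$\kappa=2-\frac4{1-\epsilon}-\frac2{2-\epsilon},\qquad\rho=\frac1{1-2\epsilon}\Big[\frac12+\frac4{(1-\epsilon)^2}-\frac3{2-\epsilon}+\frac1{(2-\epsilon)^2}\Big].$$

### *4.3. Five-loop coefficient*

Let $\zeta_{s_1\dots s_d}=\sum_{n_1>\dots>n_d\ge1}\prod_i n_i^{-s_i}$ with $s_1\ge2$, and let $|s|=\sum_i s_i$. Expanding the products in Eq. (20) gives

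$$X=\sum_s\epsilon^{|s|-2}(s_1-1)\prod_{l=2}^d(s_l+1)\,\zeta_s,\qquad Z=\sum_s\epsilon^{|s|-3}(s_1-1)\sum_{i=2}^d\prod_{l=2}^{i-1}(s_l+1)\,\zeta_s.$$

Each order of Eq. (21) is therefore an explicit finite combination of multiple zeta values. For example, after duality the $\epsilon^3$ coefficient of $Z$ is

$$15\zeta_6+18\zeta_{51}+13\zeta_{42}+11\zeta_{33}+8\zeta_{24}+9\zeta_{411}+8\zeta_{321}+11\zeta_{312}+4\zeta_{222}+3\zeta_{213}.$$

Using the standard reductions through weight six,¹⁵ we have, up to $O(\epsilon^4)$,

$$\begin{aligned}
X&=\zeta_2+4\zeta_3\epsilon+\tfrac{41}4\zeta_4\epsilon^2+(19\zeta_5+2\zeta_2\zeta_3)\epsilon^3,\\
Z&=\zeta_3+\tfrac{17}4\zeta_4\epsilon+(10\zeta_5+\zeta_2\zeta_3)\epsilon^2+\big(\tfrac{577}{24}\zeta_6+3\zeta_3^2\big)\epsilon^3,\\
b&=1-\zeta_2\epsilon^2-2\zeta_3\epsilon^3,\\
\mathcal N^2&=1-\tfrac{10}3\epsilon+\tfrac{19}9\epsilon^2+\big(\tfrac49+4\zeta_3\big)\epsilon^3.
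\end{aligned}$$

Writing Eq. (21) as $P_G=8\,\mathcal C a^2\sum_kg_k(2n_fa/3)^k$, we obtain

$$\begin{aligned}
g_0&=\tfrac{13}4-3\zeta_2+2\zeta_3,\\
g_1&=\tfrac{19}6+\tfrac{11}2\zeta_2-\tfrac{56}3\zeta_3+\tfrac{17}2\zeta_4,\\
g_2&=\tfrac1{144}+\tfrac76\zeta_2+\tfrac{236}9\zeta_3-\tfrac{619}{12}\zeta_4+20\zeta_5,\\
g_3&=-\tfrac{295}{48}-\tfrac{95}{24}\zeta_2+\tfrac{451}{18}\zeta_3+\tfrac{4361}{72}\zeta_4-\tfrac{371}3\zeta_5+\tfrac{797}{24}\zeta_6+10\zeta_3^2.
\end{aligned}\tag{22}$$

The last line is the five-loop term. For three colors $\mathcal C=-2/9$, and the leading-$n_f$ terms are

$$P_G\simeq-1.279\,a^2+1.215\,n_fa^3+1.299\,n_f^2a^4-1.589\,n_f^3a^5+\cdots .\tag{23}$$

## 5. Comparison with fixed-order results

No multiloop splitting function entered the derivation, so the following are independent checks.

*Two loops.* At $\epsilon=0$, Eq. (7) is

$$K=2\,\frac{1+x^2}{1+x}\int_{x/(1+x)}^{1/(1+x)}\frac{dz}z\ln\frac{1-z}z+2(1+x)\ln x+4(1-x),$$

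which is the known kernel.⁵

*Three loops.* The anomalous dimension of Ref. 6 is $-2P_G$. Our value for its $n_fa^3$ coefficient is

$$-\tfrac{32}3\,\mathcal C\,g_1=\mathcal C\Big[-\tfrac{304}9-\tfrac{176}3\zeta_2+\tfrac{1792}9\zeta_3-\tfrac{272}3\zeta_4\Big].$$

This agrees with the note added in proof to that paper.

*Four loops.* Here the comparison can be made for all $N$. We use the notation of Ref. 8: $\eta=1/[N(N+1)]$, $D=1/(N+1)$, and $S_{\dots}$ for harmonic sums of argument $N$. Multiply the last term of Eq. (19) by $-\frac32\mathcal N^2$. Its $\epsilon^2$ coefficient is

$$\begin{aligned}&(3\zeta_2-12S_{1,1})(2\eta^2+\eta^3)-S_1\big(21\eta-49\eta^2+10\eta^3+12\eta^4-24D^2-24D^3-36D^4\big)\\&\quad+\tfrac16\big(327\eta-175\eta^2+271\eta^3-60\eta^4-54\eta^5-366D^2-348D^3-468D^4+144D^5\big).\end{aligned}$$

This is the bracket in Eq. (3.4) of Ref. 8, with $S_{-2}$ replaced by its non-oscillating part $-\zeta_2/2$.

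The rest of the even–odd difference comes from the $(-1)^N$ parts of the alternating sums. Put $\mathcal A_N=\sum_{i,j\ge0}2^j\epsilon^{i+j}S_{-2-i,\{1\}^j}(N)$. By Eq. (18), the first two terms of Eq. (19) correspond to the oscillating part of

$$-3\mathcal N^2b\Big[\nu^2h\,\mathcal A_N-\sum_{k=1}^N\frac{\mathcal A_k+\mathcal A_{k-1}}{k-\epsilon}\Big].$$

At order $\epsilon^2$, this matches the oscillating part of the mean of the brackets in Eqs. (3.2) and (3.3) of Ref. 8.

## 6. Conclusions

We have obtained the perturbative source of SU(2) antiquark flavor breaking at its first nonvanishing order in $1/n_f$, for all loop orders and all $x$. Its first moment, Eq. (21), gives the corresponding evolution of the Gottfried sum and of the nonsinglet $b_1$ sum. Equations (19) and (22) provide exact constraints on future five-loop calculations.

The result has three limits:

- The leading power of $n_f$ does not dominate at physical $n_f$. The full three-loop coefficient of $P_G$ is $-80.86+1.215\,n_f$,⁶ so Eq. (23) is not an estimate of the complete higher orders.
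- We have treated the $\overline{\rm MS}$ parton sums. Converting them to structure-function integrals also requires coefficient functions, which we have not calculated.
- The singlet part of the $b_1$ sum mixes with gluons and is not governed by Eq. (3).
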